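\documentclass[10pt]{amsart}

\usepackage{amsthm,amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Ho}{\widehat{\mathfrak{H}^{0}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\bZ}{\mathbf{Z}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{The relations among $\omega$-deformed multiple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

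\begin{abstract}
Takeyama showed that his $\omega$-deformed multiple zeta values ($\omega$MZVs) share two families of relations with the $q$-analogues of multiple zeta values ($q$MZVs). We prove that they satisfy every relation of $q$MZVs, for all $\omega\in\C\setminus(-\infty,0]$. Conversely, their ideal of relations is generated by the relations of $q$MZVs and exactly two more, which deform Euler's relations between $\zeta(2)$, $\zeta(4)$ and $\zeta(6)$. The $\omega$MZVs span a polynomial ring whose generators are algebraically independent over the meromorphic functions on any annulus around $\omega=0$. We also determine their domain of holomorphy, their functional equations under unimodular substitutions with non-negative entries, and the field they generate at a rational $\omega$.
\end{abstract}
\maketitle

\section{Introduction}

Let $\bk=(k_{1},\ldots,k_{r})$ be a tuple of positive integers with $k_{r}\ge 2$. This paper compares two deformations of the multiple zeta value
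\begin{align*}
\zeta(\bk)=\sum_{0<m_{1}<\cdots<m_{r}}m_{1}^{-k_{1}}\cdots m_{r}^{-k_{r}}.
\end{align*}
One is the $q$-analogue $\zeta_{q}(\bk)$ of Bradley and Zhao, in which each factor $m^{-k}$ is replaced with $(1-q)^{k}q^{(k-1)m}/(1-q^{m})^{k}$. The other, due to Takeyama \cite{T1}, is the integral
\begin{align*}
\zeta_{\omega}(\bk)=\prod_{a=1}^{r}\int_{-\epsilon+i\R}\frac{dt_{a}}{e^{2\pi it_{a}}-1}
\prod_{a=1}^{r}\frac{(2\pi i\omega)^{k_{a}}e^{2\pi i\omega(k_{a}-1)(t_{1}+\cdots+t_{a})}}{(1-e^{2\pi i\omega(t_{1}+\cdots+t_{a})})^{k_{a}}},
\end{align*}
where $\epsilon>0$ is small. It tends to $\zeta(\bk)$ as $\omega\to+0$.

Both are defined on the same $\Q[\hbar]$-module of words $\Ho$, which is a commutative ring under the harmonic product $\ast_{\hbar}$ (see Section \ref{sec:prelim}). There are two maps $Z_{q}$ and $Z_{\omega}$ on $\Ho$, whose values are called $q$MZVs and $\omega$MZVs. They send $\hbar$ to $1-q$ and $2\pi i\omega$, and a certain element $e_{k_{1}}\cdots e_{k_{r}}$ to $\zeta_{q}(\bk)$ and $\zeta_{\omega}(\bk)$, respectively. We denote by $\fR_{q}$ (resp.\ $\fR_{\omega}$) the set of $w\in\Ho$ such that $Z_{q}(w)$ (resp.\ $Z_{\omega}(w)$) vanishes identically in the parameter.

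The main theorems of \cite{T1}, proved for $0<\omega<2$, say that two families in $\fR_{q}$ also lie in $\fR_{\omega}$. These are the double shuffle relations, together with duality, and the extended double Ohno relations of Hirose, Sato and Seki \cite{HSS}. Each family is treated by a separate computation with integrals. In \cite{T2} Takeyama extends the definition to all $\omega>0$, evaluates $\zeta_{\omega}(2,\ldots,2)$, and observes that certain $\omega$MZVs of depth one solve the three-term equation of Lewis and Zagier \cite{LZ}. These papers do not decide whether every relation of $q$MZVs holds for $\omega$MZVs, nor what the remaining relations are.

We answer both questions. Set
\begin{align*}
P_{2}&=\hbar^{2}-24e_{2},\qquad P_{4}=\hbar^{4}+240(6e_{4}+6\hbar e_{3}+\hbar^{2}e_{2}),\\
P_{6}&=\hbar^{6}-504(120e_{6}+240\hbar e_{5}+150\hbar^{2}e_{4}+30\hbar^{3}e_{3}+\hbar^{4}e_{2}),
\end{align*}
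and, with powers taken for the harmonic product,
\begin{align*}
\rho_{4}=P_{4}-(P_{2}-12\hbar)^{2},\qquad \rho_{6}=P_{6}-(P_{2}-12\hbar)^{3}.
\end{align*}
The $\omega$MZVs extend holomorphically to $\C'=\C\setminus(-\infty,0]$, and our main result (Theorem \ref{thm:main}) is the equality
\begin{align}\label{eq:main}
\fR_{\omega}=\fR_{q}+\rho_{4}\ast_{\hbar}\Ho+\rho_{6}\ast_{\hbar}\Ho.
\end{align}
Neither $\rho_{4}$ nor $\rho_{6}$ can be omitted. At $\hbar=0$ they become Euler's relations $5\zeta(4)=2\zeta(2)^{2}$ and $35\zeta(6)=8\zeta(2)^{3}$. That they belong to $\fR_{\omega}$ can also be read off from the evaluations in \cite{T2}; the point is that nothing else is needed. The inclusion $\fR_{q}\subset\fR_{\omega}$ alone gives the main theorems of \cite{T1} from their $q$-versions. For each fixed $\omega$ outside a countable set, \eqref{eq:main} describes the kernel of the numerical map $Z_{\omega}$.

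We prove four further results. First, the $\omega$MZVs span a polynomial ring over $\Q[\pi^{2},2\pi i\omega]$, whose generators are algebraically independent over the meromorphic functions on any annulus centered at $0$. The functions $\zeta_{\omega}(3),\zeta_{\omega}(5),\ldots$ have the same independence property (Theorem \ref{thm:indep}). Second, the range $\C'$ is optimal for every $\omega$MZV that is not a polynomial in $\omega$ (Theorem \ref{thm:domain}). Third, in every depth there are a three-term equation and an equation under $\omega\mapsto1/\omega$. They account for all functional equations under the matrices in $GL_{2}(\Z)$ with non-negative entries (Theorem \ref{thm:functional}). Fourth, at a reduced fraction $\omega=a/c>0$, the $\omega$MZVs span exactly the field $\Q(\pi i,e^{2\pi i/ac})$ over $\Q(\pi i)$ (Theorem \ref{thm:rational}). The case $\omega=1$ is noted in \cite{T1}. We do not give generators of $\fR_{q}$ itself, and we do not describe the countable exceptional set.

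The proof identifies the generating series of $\omega$MZVs with a non-commutative period function of the generating series of $q$MZVs. Several ideas come from earlier work. In depth one these are the period functions of Eisenstein series \cite{LZ,BC}, and our periodic function $\iota$ imitates the one in \cite{LZ}. The factorization into a $q$-series and its modular transform follows the pattern of Faddeev's quantum dilogarithm \cite{F}, developed for $q$-difference equations by Garoufalidis and Wheeler \cite{GW}. Goncharov \cite{G} studies related integrals, including their continuation to $\C'$ and their values at rational parameters. Our group law is a variant of the Ihara product. It is close to the product with which Bachmann and Burmester \cite{BB} decompose the algebra of \emph{formal} multiple Eisenstein series over the quasimodular forms; we need such a decomposition for the actual $q$-series. Bachmann and Kanno \cite{BK} evaluate relations at the points $-1/(\tau-N)$ to prove the weight grading of multiple Eisenstein series, and we combine such points with Carlson's theorem. Finally, the role of the jump across the cut is suggested by Ramis' density theorem for Stokes matrices.

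Section \ref{sec:prelim} fixes the notation. We construct the group in Section \ref{sec:group} and prove the modular transformation in Section \ref{sec:modular}. Section \ref{sec:relations} contains the proofs of \eqref{eq:main} and of the algebraic independence, and Section \ref{sec:further} those of the other results. An estimate and two technical lemmas are proved in Appendices \ref{app:A} and \ref{app:B}.

\section{Preliminaries}\label{sec:prelim}

We write $\e(x)=e^{2\pi ix}$ and $f(z)=z/(1-z)$. The upper and lower half-planes are denoted by $\HH^{+}$ and $\HH^{-}$.

\subsection{Words and $q$MZVs}

We use words in the letters $g_{0},g_{1},g_{2},\ldots$. The \textit{weight} $|w|$ of a word is additive, with $|g_{0}|=1$ and $|g_{k}|=k$ for $k\ge1$. A word is \textit{admissible} if it does not end in $g_{0}$. Let $\Ho$ be the free $\Q[\hbar]$-module on the admissible words, including the empty word $1$. It is graded by $\deg(\hbar^{j}w)=j+|w|$. We set $e_{1}=g_{0}+g_{1}$ and $e_{k}=g_{k}+\hbar g_{k-1}$ for $k\ge2$. The harmonic product has the unit $1$ and is given by
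\begin{align*}
wg_{k}\ast_{\hbar}w'g_{l}=(w\ast_{\hbar}w'g_{l})g_{k}+(wg_{k}\ast_{\hbar}w')g_{l}+\hbar^{|g_{k}|+|g_{l}|-|g_{k+l}|}(w\ast_{\hbar}w')g_{k+l}.
\end{align*}
It makes $\Ho$ a graded commutative ring.

For an admissible word $w=g_{k_{1}}\cdots g_{k_{r}}$ and $|q|<1$, set
\begin{align*}
[w]_{q}=\sum_{0<m_{1}<\cdots<m_{r}}\prod_{a=1}^{r}f(q^{m_{a}})^{k_{a}},\qquad Z_{q}(\hbar^{j}w)=(1-q)^{j+|w|}[w]_{q}.
\end{align*}
Multiplying the sums shows that $Z_{q}$ is a ring homomorphism.

\subsection{$\omega$MZVs on the cut plane}

For $\omega\in\C'$, let $\beta$ be the square root of $\omega$ with $\re\beta>0$, and let $\kappa=\min(\re\beta,\re\beta^{-1})$. For an admissible word $w=g_{k_{1}}\cdots g_{k_{r}}$ with $r\ge1$, set
\begin{align}\label{eq:integral}
[w]_{\omega}=\prod_{a=1}^{r}\int_{-\epsilon+i\R}\frac{\beta^{-1}ds_{a}}{\e(s_{a}/\beta)-1}\prod_{a=1}^{r}f\bigl(\e(\beta(s_{1}+\cdots+s_{a}))\bigr)^{k_{a}},
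\end{align}
where $0<\epsilon\le\kappa/2r$. Set also $[1]_{\omega}=1$ and $Z_{\omega}(\hbar^{j}w)=(2\pi i\omega)^{j+|w|}[w]_{\omega}$. For $\omega>0$ the substitution $s_{a}=\beta t_{a}$ gives the definition in \cite{T1,T2}.

We call a holomorphic function on $\C'$ \textit{moderate} if it is $O((|\omega|+|\omega|^{-1})^{M})$ on $\re\omega\ge0$ for some $M$.

\begin{prop}\label{prop:moderate}
The integral \eqref{eq:integral} converges absolutely, is independent of $\epsilon$, and is a moderate function of $\omega$.
\end{prop}

The proof is given in Appendix \ref{app:A}.

\subsection{Classical facts}

We use Carlson's theorem \cite[Section 5.8]{Ti} in the following form. If a function is holomorphic and polynomially bounded on a half-plane $\re s\ge c$, and vanishes at $\tau+n$ for some $\tau\in\C$ and all large integers $n$, then it is zero.

The Eisenstein series $E_{2},E_{4},E_{6}$ with constant term $1$ are algebraically independent over $\C$ and satisfy
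\begin{align}\label{eq:Eisenstein}
E_{k}(-1/\tau)=\tau^{k}E_{k}(\tau)+\delta_{k,2}\frac{12\tau}{2\pi i}.
\end{align}
The ring of modular forms for $SL_{2}(\Z)$ is $\C[E_{4},E_{6}]$. See \cite{Z} for these facts.

\section{A group of non-commutative series}\label{sec:group}

\subsection{Definition of the group}

Let $\cF$ be the algebra of formal series $x=\sum_{w}x_{w}w$ over all words, with complex coefficients and the concatenation product. Let $\cF_{d}$ consist of the series supported in weight $\ge d$, and set $\cG=1+\cF_{1}$. We put
\begin{align*}
A(z)=1+\sum_{k\ge0}f(z)^{k}g_{k},\qquad A_{0}=1+g_{0},\qquad \ell=\log A_{0},\qquad A_{0}^{c}=\exp(c\ell).
\end{align*}

Let $\cK$ be the algebra of such series with coefficients in $\C((u))$. Let $\cK_{d}$ consist of those $P$ with $P_{w}\in u^{d-|w|}\C[[u]]$ for all $w$. Then $\cK_{d}\cK_{d'}\subset\cK_{d+d'}$, and $A(e^{u})\in\cK_{0}$ because $f(e^{u})=-1/u+O(1)$. Define derivations $\partial$ and $\nabla$ by
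\begin{align*}
\partial g_{0}=0,\qquad\partial g_{k}=kg_{k}+(k-1)g_{k-1}\quad(k\ge1),\qquad\nabla=\partial-\frac{d}{du}.
\end{align*}
Since $\frac{d}{du}f(e^{u})=f(e^{u})+f(e^{u})^{2}$, we have $\nabla A(e^{u})=0$.

We call a series \textit{normalized} if the coefficient of the empty word is $1$. Let $\cK^{+}$ be the group of normalized series with coefficients in $\C[[u]]$. For $\lambda\in\C^{\times}$, set $f_{\lambda}=f(e^{u/\lambda})$, and let $\cK^{-}_{\lambda}$ be the set of series with coefficients in $\C[f_{\lambda}]$ which reduce to $A_{0}^{1/\lambda}$ at $f_{\lambda}=0$.

\begin{lem}\label{lem:Birkhoff}
For a normalized $P\in\cK_{0}$ there is a unique $L\in\cK^{+}$ such that $B=LP$ belongs to $\cK^{-}_{\lambda}$. The class of $B$ modulo $\cK_{d}$ depends only on $\lambda$ and the class of $P$.
\end{lem}

\begin{proof}
For a non-empty word $w$ the equation reads $B_{w}-L_{w}=P_{w}+\sum L_{w'}P_{w''}$, where the sum is over $w=w'w''$ with non-empty $w',w''$. We have $\C((u))=\C[[u]]\oplus f_{\lambda}\C[f_{\lambda}]$, and both projections preserve $u^{j}\C[[u]]$ for every $j\in\Z$. Both assertions follow by induction on the length of $w$.
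\end{proof}

Set $\Gamma=\C^{\times}\times\C\times\cG$. For $\gamma=(\lambda,\mu,h)\in\Gamma$, let
\begin{align*}
R_{\gamma}=e^{u\partial}(h)A_{0}^{\mu u}\in\cK^{+}.
\end{align*}
It is the only power series solution of $\nabla R=-\mu R\ell$ with $R|_{u=0}=h$. Apply Lemma \ref{lem:Birkhoff} to $A(e^{u})R_{\gamma}$ and write the result as
\begin{align}\label{eq:def-phi}
B_{\gamma}=L_{\gamma}A(e^{u})R_{\gamma}=1+\sum_{k\ge0}f_{\lambda}^{k}\,\phi_{\gamma}(g_{k}).
\end{align}
Since $\cK^{+}\subset1+\cK_{1}$, we have $B_{\gamma}\equiv A(e^{u})$ modulo $\cK_{1}$. Together with $\phi_{\gamma}(g_{0})=A_{0}^{1/\lambda}-1$, this shows that $\phi_{\gamma}(g_{k})$ is $\lambda^{-|g_{k}|}g_{k}$ plus terms of higher weight. Hence $\phi_{\gamma}$ extends to an algebra automorphism of $\cF$ which acts on $\cF_{k}/\cF_{k+1}$ as $\lambda^{-k}$. For $x\in\cF$ and $\gamma'=(\lambda',\mu',h')$ we define
\begin{align}\label{eq:group-law}
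\gamma\cdot x=h\,\phi_{\gamma}(x),\qquad\gamma\gamma'=(\lambda\lambda',\ \mu+\lambda^{-2}\mu',\ \gamma\cdot h').
\end{align}

A \textit{regular function} on $\cG$ is a polynomial in finitely many coefficients. A regular function on $\Gamma$ may also involve $\lambda^{\pm1}$ and $\mu$. Zariski closures are taken with respect to these functions.

\begin{prop}\label{prop:group}
The formulas \eqref{eq:group-law} make $\Gamma$ a group acting on $\cF$ and on $\cG$. The product, the inverse and the action are given by regular functions.
\end{prop}

\begin{proof}
We drop the subscript $\gamma$. From \eqref{eq:def-phi} we get $(\nabla B+\mu B\ell)B^{-1}=(\nabla L)L^{-1}$. The coefficients of this series lie in $\C[f_{\lambda}]\cap\C[[u]]=\C$. Setting $f_{\lambda}=0$ shows that it equals $\mu\ell$, so that $\nabla B=\mu[\ell,B]$.

Let $\widetilde{\phi}$ be the automorphism of $\cK$ which applies $\phi$ to the words and replaces $u$ with $u/\lambda$. Then $\widetilde{\phi}(A(e^{u}))=B$ and $\widetilde{\phi}(\ell)=\ell/\lambda$. We claim that
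\begin{align*}
\nabla\widetilde{\phi}(P)=\lambda^{-1}\widetilde{\phi}(\nabla P)+\mu[\ell,\widetilde{\phi}(P)]\qquad(P\in\cK).
\end{align*}
This holds for $P\in\C((u))$, and we have just proved it for $P=A(e^{u})$. Comparing the coefficients of $f_{\lambda}^{k}$ gives it for $P=g_{k}$, and the Leibniz rule gives it in general.

It follows that $R\,\widetilde{\phi}(R_{\gamma'})$ satisfies the equation and the initial condition which characterize $R_{\gamma\gamma'}$. Therefore
\begin{align*}
\widetilde{\phi}(B_{\gamma'})=\widetilde{\phi}(L_{\gamma'})\,L\,A(e^{u})R_{\gamma\gamma'}.
\end{align*}
The left side lies in $\cK^{-}_{\lambda\lambda'}$, so it equals $B_{\gamma\gamma'}$. This means that $\phi_{\gamma\gamma'}=\phi_{\gamma}\phi_{\gamma'}$. Hence $(\gamma\gamma')\cdot x=\gamma\cdot(\gamma'\cdot x)$, and the product is associative. The unit is $(1,0,1)$, and the inverse of $\gamma$ is $(\lambda^{-1},-\lambda^{2}\mu,\phi^{-1}(h^{-1}))$.

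The recursion in Lemma \ref{lem:Birkhoff} shows that the coefficients of $L_{\gamma}$ and the matrix entries of $\phi_{\gamma}$ are regular in $\gamma$. So are the entries of $\phi_{\gamma}^{-1}$, because $\phi_{\gamma}$ is triangular with powers of $\lambda$ on the diagonal.
\end{proof}

The action is simple on words of length one. For $k\ge1$, define $c_{kj}\in\Q$ and a linear form $\chi_{k}$ by
\begin{align*}
\sum_{n\ge1}n^{k-1}z^{n}=\sum_{j=1}^{k}c_{kj}f(z)^{j},\qquad\chi_{k}(x)=\sum_{j=1}^{k}c_{kj}x_{g_{j}}.
\end{align*}

\begin{lem}\label{lem:depth-one}
For $\gamma=(\lambda,\mu,h)$ we have $\chi_{k}\circ\phi_{\gamma}=\lambda^{-k}\chi_{k}$. Hence $\chi_{k}(\gamma\cdot x)=\chi_{k}(h)+\lambda^{-k}\chi_{k}(x)$ for $x\in\cG$.
\end{lem}

\begin{proof}
The form $\chi_{k}$ turns products of normalized series into sums. By \eqref{eq:def-phi}, $\chi_{k}(B_{\gamma})$ has the same polar part as $\chi_{k}(A(e^{u}))=(d/du)^{k-1}f(e^{u})$, namely $(k-1)!(-u)^{-k}$. As it lies in $f_{\lambda}\C[f_{\lambda}]$, it equals $\lambda^{-k}\sum_{j}c_{kj}f_{\lambda}^{j}$. This proves the first formula on letters, and both sides vanish on the other words.
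\end{proof}

\subsection{Closed subgroups}

We write $\langle h\rangle=(1,0,h)$ and denote by $\Gamma_{0}$ the subgroup of these elements. Let $\cP$ be the ring of regular functions on $\cG$, filtered by giving the coefficient $x_{w}$ the degree $|w|$. The substitution $x\mapsto\gamma\cdot x$ preserves the filtration and acts on $\cP_{\le k}/\cP_{\le k-1}$ as $\lambda^{-k}$.

We say that a family of elements, each with a given positive degree, \textit{freely generates} a filtered algebra if, for each $n$, its monomials of degree $\le n$ form a basis of the $n$-th step of the filtration.

\begin{lem}\label{lem:coordinates}
Let $N$ be a Zariski closed subgroup of $\Gamma_{0}$. There are coordinates $(t_{i},t'_{j})$ on $\cG$, taking all complex values independently and freely generating $\cP$, such that the $N$-orbits are the sets on which all $t'_{j}$ are constant.
\end{lem}

The proof is given in Appendix \ref{app:B}.

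\section{Modular transformation}\label{sec:modular}

\subsection{Generating series}

Define operators on $\cF$ by $T_{0}x=(g_{0}x-xg_{0})A_{0}^{-1}$ and $T_{k}x=g_{k}xA_{0}^{-1}$ for $k\ge1$. Then $T_{0}(1)=0$ and
\begin{align}\label{eq:T}
A(z)xA_{0}^{-1}-x=\sum_{k\ge0}f(z)^{k}\,T_{k}x.
\end{align}
For an admissible word $w=g_{k_{1}}\cdots g_{k_{r}}$, set $\widetilde{w}=T_{k_{1}}\cdots T_{k_{r}}(1)$. This series has rational coefficients and lies in $\cF_{|w|}$, and $\widetilde{w}-w$ involves only words ending in $g_{0}$. Summing over the admissible words, we set
\begin{align*}
\bZ(\omega)&=\sum_{w}[w]_{\omega}\widetilde{w},&\Phi(\omega)&=\Bigl(\omega,\frac{1}{2\pi i\omega},\bZ(\omega)\Bigr)\in\Gamma&&(\omega\in\C'),\\
\Pi(\omega)&=\sum_{w}[w]_{q}\widetilde{w},&q&=\e(-\omega)&&(\omega\in\HH^{-}).
\end{align*}
The coefficient of an admissible word $w$ is $[w]_{\omega}$ in $\bZ(\omega)$ and $[w]_{q}$ in $\Pi(\omega)$. By Proposition \ref{prop:moderate}, every regular function of $\Phi(\omega)$ is moderate.

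\subsection{Difference equations}

Fix $\omega\in\C'$ and consider the strips
\begin{align*}
S_{0}=\{-\re\beta^{-1}<\re y<0\},\qquad S=\{-\re\beta^{-1}<\re y<\re\beta\}.
\end{align*}
We call a holomorphic function on a vertical strip \textit{tame} if, uniformly on closed substrips, it decays exponentially as $\im y\to+\infty$ and grows at most polynomially as $\im y\to-\infty$. For a tame function $\varphi$ on $S_{0}$ and $y\in S$, set
\begin{align*}
\Sigma\varphi(y)=\int_{c+i\R}\frac{\beta^{-1}\varphi(s)\,ds}{\e((s-y)/\beta)-1},
\end{align*}
where the line lies in $S_{0}$ and $\re(y-\beta)<c<\re y$. The kernel is $O(\min(1,e^{2\pi\kappa\im(s-y)}))$. Hence the integral converges and is independent of $c$. Splitting it at $\im s=\frac12\im y$ shows that $\Sigma\varphi$ is tame on $S$. The residue at $s=y$ gives
\begin{align*}
\Sigma\varphi(y+\beta)-\Sigma\varphi(y)=\varphi(y)\qquad(y\in S_{0}).
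\end{align*}

For admissible words define $F_{w}(y)$ by $F_{1}=1$ and $F_{g_{k}w}=\Sigma\bigl(f(\e(\beta y))^{k}F_{w}\bigr)$. Using the lines $\re s=-\epsilon,-2\epsilon,\ldots$ we see that $F_{w}(0)=[w]_{\omega}$. By \eqref{eq:T}, the series $\widehat{F}=\sum_{w}F_{w}\widetilde{w}$ satisfies
\begin{align}\label{eq:difference}
\widehat{F}(y+\beta)A_{0}=A(\e(\beta y))\widehat{F}(y).
\end{align}
This equation continues its coefficients meromorphically to $\C$. We set $F(y)=\widehat{F}(y)A_{0}^{y/\beta}$, so that $F(y+\beta)=A(\e(\beta y))F(y)$.

\begin{lem}\label{lem:unique}
A solution of \eqref{eq:difference} whose coefficients are all tame on $S$ is zero.
\end{lem}

\begin{proof}
Otherwise take a shortest word with non-zero coefficient. This coefficient has period $\beta$, so it is a holomorphic function of $\e(y/\beta)\in\C^{\times}$. By tameness it extends holomorphically to the Riemann sphere and vanishes at $0$, a contradiction.
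\end{proof}

\begin{prop}\label{prop:second-equation}
Set $u=2\pi i\beta y$ and $\gamma=\Phi(\omega)$. The Taylor series of $F(y)$ and $F(y+\beta-\beta^{-1})^{-1}$ at $y=0$ are $R_{\gamma}$ and $L_{\gamma}$, and
\begin{align}\label{eq:second}
F(y)=F(y-\beta^{-1})\,\phi_{\gamma}\bigl(A(\e(y/\beta))\bigr).
\end{align}
\end{prop}

\begin{proof}
The series $\nabla\widehat{F}$ solves \eqref{eq:difference} and has tame coefficients, so it vanishes. Hence the Taylor series of $\widehat{F}$ is $e^{u\partial}\bZ(\omega)$. Since $y/\beta=u/2\pi i\omega$, that of $F$ is $R_{\gamma}$.

The function $A(\e(\beta y))$ has period $\beta^{-1}$. Therefore
\begin{align*}
B(y):=F(y-\beta^{-1})^{-1}F(y)=F(y+\beta-\beta^{-1})^{-1}A(\e(\beta y))F(y)
\end{align*}
has period $\beta$. The first expression is holomorphic for $0<\re y<\re\beta$. The second is holomorphic for $|\re y|<\kappa$ except at $y=0$. Both grow at most polynomially in vertical directions. So each coefficient of $B$ is a rational function of $\e(y/\beta)=e^{u/\omega}$ with no pole other than $1$ on the sphere, that is, a polynomial in $f(e^{u/\omega})$. Moreover $B(y)\to A_{0}^{1/\omega}$ as $\im y\to+\infty$. Thus $B\in\cK^{-}_{\omega}$, and the uniqueness in Lemma \ref{lem:Birkhoff} gives the remaining assertions.
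\end{proof}

\subsection{Factorization and the three-term equation}

\begin{thm}[Modular transformation]\label{thm:modular}
For $\omega\in\HH^{-}$ we have
\begin{align*}
\Pi(\omega)=\Phi(\omega)\cdot\Pi(-1/\omega).
\end{align*}
\end{thm}

\begin{proof}
For $0<|q|<1$, set
\begin{align*}
Q_{q}(z)=\sum_{w=g_{k_{1}}\cdots g_{k_{r}}}\widetilde{w}\sum_{0<m_{1}<\cdots<m_{r}}\prod_{a=1}^{r}f(q^{m_{a}}z)^{k_{a}},
\end{align*}
where $w$ is admissible. Its coefficients are meromorphic on $\C$ and holomorphic for $|z|<|q|^{-1}$. We have $Q_{q}(0)=1$, and $Q_{q}(z)A_{0}=A(qz)Q_{q}(qz)$ by \eqref{eq:T}.

Let $q=\e(-\omega)$, $\tilde{q}=\e(1/\omega)$, $z=\e(\beta y)$, $\tilde{z}=\e(y/\beta)$, and
\begin{align*}
W(y)=\bigl(Q_{q}(z)A_{0}^{y/\beta}\bigr)^{-1}F(y)\,\phi_{\Phi(\omega)}\bigl(Q_{\tilde{q}}(\tilde{z})\bigr).
\end{align*}
The shift $y\mapsto y+\beta$ fixes $\tilde{z}$ and sends $z$ to $z/q$. It multiplies both $Q_{q}(z)A_{0}^{y/\beta}$ and $F(y)$ by $A(z)$ from the left. Hence $W$ is a function of $\tilde{z}$. By tameness, $W\to1$ as $\tilde{z}\to0$.

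The shift $y\mapsto y+\beta^{-1}$ fixes $z$ and sends $\tilde{z}$ to $\tilde{q}\tilde{z}$. From \eqref{eq:second} we get
\begin{align*}
W(y+\beta^{-1})=A_{0}^{-1/\omega}W(y)A_{0}^{1/\omega}.
\end{align*}
If $W\ne1$, the coefficient of a shortest word occurring in $W-1$ is invariant under $\tilde{z}\mapsto\tilde{q}\tilde{z}$ and tends to $0$ with $\tilde{z}$. This is impossible because $|\tilde{q}|<1$. So $W=1$, and we set $y=0$.
\end{proof}

\begin{cor}[Three-term equation]\label{cor:three-term}
For $\omega\in\C'$ we have
\begin{align}\label{eq:three-term}
\Phi(\omega)=\Phi(\omega+1)\,\Phi\Bigl(\frac{\omega}{\omega+1}\Bigr).
\end{align}
\end{cor}

\begin{proof}
Set $j(\omega)=(\omega,1/2\pi i\omega,1)$. It satisfies \eqref{eq:three-term} by \eqref{eq:group-law}. Theorem \ref{thm:modular} says that $\Phi(\omega)=\langle\Pi(\omega)\rangle\,j(\omega)\,\langle\Pi(-1/\omega)\rangle^{-1}$ on $\HH^{-}$. Since $\Pi$ has period $1$, we obtain \eqref{eq:three-term} on $\HH^{-}$, and then on $\C'$ by analytic continuation.
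\end{proof}

For $\omega\in\C\setminus\R$ we set
\begin{align*}
\iota(\omega)=\Phi(\omega)\Phi(-1/\omega).
\end{align*}
Its first two components are $-1$ and $0$, and
\begin{align}\label{eq:iota}
\iota(\omega+1)=\iota(\omega),\qquad\iota(\omega)=\Phi(\omega)\,\iota(-1/\omega)\,\Phi(\omega)^{-1}.
\end{align}
The second equality is immediate. For the first, apply \eqref{eq:three-term} at $-1/(\omega+1)$ to get $\Phi(-1/(\omega+1))=\Phi(\omega/(\omega+1))\Phi(-1/\omega)$, and then apply it at $\omega$.

\section{Relations among $\omega$MZVs}\label{sec:relations}

\subsection{Main theorems}

\begin{thm}[Relations of $\omega$MZVs]\label{thm:main}
We have
\begin{align*}
\fR_{\omega}=\fR_{q}+\rho_{4}\ast_{\hbar}\Ho+\rho_{6}\ast_{\hbar}\Ho,
\end{align*}
and neither $\rho_{4}$ nor $\rho_{6}$ can be omitted. For every $\omega\in\C'$, the map $Z_{\omega}:\Ho\to\C$ is a ring homomorphism which vanishes on this ideal. For all but countably many $\omega$, its kernel is this ideal.
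\end{thm}

By an \textit{annulus} we mean a set $D=\{r_{1}<|\omega|<r_{2}\}$ with $0\le r_{1}<r_{2}\le\infty$. We denote by $\mathcal{M}(D)$ its field of meromorphic functions, restricted to $D\cap\C'$. It contains $\C(\omega)$.

\begin{thm}[Algebraic independence]\label{thm:indep}
There is an infinite sequence of admissible words $v_{1},v_{2},\ldots$ such that the following hold for every annulus $D$.
\begin{enumerate}
\item The functions $Z_{\omega}(w)$ with $w\in\Ho$ form the ring
\begin{align*}
\Q[\pi^{2},2\pi i\omega,Z_{\omega}(v_{1}),Z_{\omega}(v_{2}),\ldots].
\end{align*}
\item The functions $Z_{\omega}(v_{i})$ are algebraically independent over $\mathcal{M}(D)$.
\item The functions $\zeta_{\omega}(3),\zeta_{\omega}(5),\ldots$ are algebraically independent over $\mathcal{M}(D)$.
\end{enumerate}
\end{thm}

The proofs occupy the rest of this section.

\subsection{Transfer of relations}

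Let $(V,\xi,\HH)$ be one of the triples $(\cG,\Pi,\HH^{-})$, $(\Gamma,\iota,\HH^{+})$ and $(\Gamma,\iota,\HH^{-})$, where $\Gamma$ acts on itself by conjugation. By Theorem \ref{thm:modular} and \eqref{eq:iota}, the map $\xi:\HH\to V$ has period $1$ and satisfies $\xi(\omega)=\Phi(\omega)\cdot\xi(-1/\omega)$.

\begin{prop}\label{prop:Carlson}
Let $Y$ be the Zariski closure of $\xi(\HH)$ in $V$.
\begin{enumerate}
\item We have $\Phi(\omega)\cdot Y=Y$ for all $\omega\in\C'$.
\item Let $P(\omega,x)=\sum_{j}c_{j}(\omega)p_{j}(x)$ be a finite sum, where the $p_{j}$ are regular on $V$ and the $c_{j}$ are holomorphic on a disc $U$ with real center. If $P(\omega,\xi(\omega))=0$ on $U\cap\HH$, then $P=0$ on $U\times Y$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $\tau\in\HH$, and let $p$ be a regular function vanishing on $Y$. For $n\in\Z$ we have
\begin{align*}
\Phi(\tau+n)^{-1}\cdot\xi(\tau)=\xi\Bigl(\frac{-1}{\tau+n}\Bigr),\qquad
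\Phi\Bigl(\frac{1}{n-\tau}\Bigr)\cdot\xi(\tau)=\xi\Bigl(\frac{1}{n-\tau}\Bigr).
\end{align*}
So the moderate functions $p(\Phi(s)^{-1}\cdot\xi(\tau))$ and $p(\Phi(1/s)\cdot\xi(\tau))$ of $s$ vanish on $\tau+\Z$ and $-\tau+\Z$, respectively. By Carlson's theorem they vanish on $\C'$. Hence $\Phi(\omega)^{\pm1}\cdot Y\subset Y$.

(ii) Take a rational number in $U$ and write it as $a_{0}-1/(a_{1}-1/(\cdots-1/a_{m}))$ with integers $a_{j}$, where $a_{1},\ldots,a_{m}\ge2$. Define functions of $s$ by $\omega_{m+1}=s$ and $\omega_{j}=a_{j}-1/\omega_{j+1}$ for $0\le j\le m$. As $s\to\infty$, the function $\omega_{0}$ tends to our rational number, and $\omega_{1},\ldots,\omega_{m}$ tend to positive numbers. For $s\in\HH$ we have
\begin{align*}
\xi(\omega_{0})=\Psi(s)\cdot\xi(s),\qquad\Psi(s)=\Phi(\omega_{1})^{-1}\cdots\Phi(\omega_{m+1})^{-1}.
\end{align*}
Fix $\tau\in\HH$. The function $P(\omega_{0}(s),\Psi(s)\cdot\xi(\tau))$ is holomorphic and polynomially bounded on a right half-plane which does not depend on $\tau$. It vanishes at $s=\tau+n$ for large $n$, and hence identically. Since $\Psi(s)\cdot Y=Y$ by (i), the function $P(\omega_{0}(s),\cdot\,)$ vanishes on $Y$. The values $\omega_{0}(s)$ cover a non-empty open subset of $U$, so $P=0$ on $U\times Y$.
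\end{proof}

Let $X\subset\cG$ be the Zariski closure of $\Pi(\HH^{-})$. Let $\cO$ be the ring of restrictions of regular functions to $X$, with the filtration coming from $\cP$. Evaluation at $\Pi(\omega)$ identifies $\cO$ with a ring of $q$-series. The coefficient of a word $w$ in $\Pi(\omega)$ is a rational combination of the $[v]_{q}$ with $|v|\le|w|$. Using the harmonic product, we see that $\cO_{\le n}$ is spanned by the $[v]_{q}$ with $|v|\le n$.

For a homogeneous element $w=\sum_{v}c_{v}\hbar^{n-|v|}v$ of $\Ho$ of degree $n$, set $p_{w}(x)=\sum_{v}c_{v}x_{v}$. Then
\begin{align}\label{eq:pw}
Z_{q}(w)=(1-q)^{n}p_{w}(\Pi(\omega)),\qquad Z_{\omega}(w)=(2\pi i\omega)^{n}p_{w}(\bZ(\omega)).
\end{align}

\begin{cor}\label{cor:transfer}
For $\omega\in\C'$ we have $\bZ(\omega)\in X$, and $Z_{\omega}$ is a ring homomorphism. The ideal $\fR_{q}$ is homogeneous and is contained in $\fR_{\omega}$.
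\end{cor}

\begin{proof}
Letting $q\to0$ shows that $1\in X$. Hence $\bZ(\omega)=\Phi(\omega)\cdot1\in X$ by Proposition \ref{prop:Carlson} (i). We have $p_{w\ast_{\hbar}w'}=p_{w}p_{w'}$ on $X$ because $Z_{q}$ is multiplicative, so $Z_{\omega}$ is multiplicative.

Let $w\in\fR_{q}$ have the homogeneous components $w_{n}$. Proposition \ref{prop:Carlson} (ii), applied to $\sum_{n}(1-\e(-\omega))^{n}p_{w_{n}}(x)$, shows that each $p_{w_{n}}$ vanishes on $X$. By \eqref{eq:pw}, each $w_{n}$ lies in $\fR_{q}$ and in $\fR_{\omega}$.
\end{proof}

\subsection{The group generated by the jumps}

Let $N$ be the Zariski closure of the group generated by the elements
\begin{align*}
\iota(\tau)\iota(\tau')^{-1}\qquad(\tau,\tau'\in\C\setminus\R).
\end{align*}
It is a subgroup of $\Gamma_{0}$. By Proposition \ref{prop:Carlson} (i) for $\xi=\Pi$, it preserves $X$. It contains $xx'^{-1}$ for all $x,x'$ in the Zariski closure of $\iota(\C\setminus\R)$. So by Proposition \ref{prop:Carlson} (i) for $\xi=\iota$, it is normalized by every $\Phi(\omega)$.

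\begin{prop}\label{prop:Galois}
Let $D$ be an annulus, and let $P(\omega,\gamma)$ be a linear combination of regular functions of $\gamma\in\Gamma$ with coefficients in $\mathcal{M}(D)$. If $P(\omega,\Phi(\omega))=0$ on $D\cap\C'$, then $P(\omega,n\Phi(\omega))=0$ on $D\cap\C'$ for all $n\in N$.
\end{prop}

\begin{proof}
Take a small disc centered at a negative point of $D$ on which the coefficients are holomorphic. Since $\Phi(-1/\omega)$ is holomorphic there, the function $P(\omega,x\,\Phi(-1/\omega)^{-1})$ has the form required in Proposition \ref{prop:Carlson} (ii). It vanishes at $x=\iota(\omega)$ on both half-discs. Hence, for every $\tau\in\C\setminus\R$,
\begin{align*}
P(\omega,\iota(\tau)\Phi(-1/\omega)^{-1})=0
\end{align*}
on the disc, and so on $D\setminus\R_{>0}$.

For non-real $\omega$ we have $\Phi(-1/\omega)^{-1}=\iota(\omega)^{-1}\Phi(\omega)$. The same argument, applied to $P(\omega,\iota(\tau)x^{-1}\Phi(\omega))$ near a positive point of $D$, gives
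\begin{align*}
P(\omega,\iota(\tau)\iota(\tau')^{-1}\Phi(\omega))=0
\end{align*}
on $D\cap\C'$. Thus $P(\omega,\iota(\tau)\iota(\tau')^{-1}\gamma)$ again satisfies the hypothesis. The set of generators is closed under inversion. By iteration the conclusion holds on the group they generate, and hence on its Zariski closure.
\end{proof}

\subsection{Invariants}

We also write $E_{2},E_{4},E_{6}$ for the regular functions $1-24\chi_{2}$, $1+240\chi_{4}$ and $1-504\chi_{6}$. Their values at $\Pi(\omega)$ are the Eisenstein series at $\tau=-\omega$. The expansion
\begin{align}\label{eq:binomial}
f(z)^{k}+f(z)^{k-1}=\sum_{n\ge1}\binom{n}{k-1}z^{n}\qquad(k\ge2)
\end{align}
shows that $E_{k}=p_{P_{k}}$.

By Lemma \ref{lem:depth-one}, the difference $E_{k}(\gamma\cdot x)-\lambda^{-k}E_{k}(x)$ does not depend on $x\in\cG$. For $\gamma=\Phi(\omega)$ with $\omega\in\HH^{-}$, we compute it at $x=\Pi(-1/\omega)$ by Theorem \ref{thm:modular} and \eqref{eq:Eisenstein}. The result is
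\begin{align}\label{eq:E-action}
E_{k}(\gamma\cdot x)=\lambda^{-k}E_{k}(x)+12\mu\,\delta_{k,2}.
\end{align}
By continuation this holds for all $\omega\in\C'$. By \eqref{eq:group-law}, the elements $\gamma$ satisfying \eqref{eq:E-action} for all $x$ form a closed subgroup. It contains $N$, so the $E_{k}$ are $N$-invariant. Taking $\gamma=\Phi(\omega)$ and $x=1$, we also obtain
\begin{align}\label{eq:Euler}
Z_{\omega}(P_{2}-12\hbar)=(2\pi i)^{2},\qquad Z_{\omega}(P_{4})=(2\pi i)^{4},\qquad Z_{\omega}(P_{6})=(2\pi i)^{6}.
\end{align}
In particular $\rho_{4},\rho_{6}\in\fR_{\omega}$.

\begin{prop}\label{prop:invariants}
The algebra $\cO^{N}$ of $N$-invariants is freely generated by $E_{2},E_{4},E_{6}$, of degrees $2,4,6$.
\end{prop}

We need the following lemma, which is proved in Appendix \ref{app:B}. It is of the same kind as Knopp's results on rational period functions \cite{K}.

\begin{lem}\label{lem:Laurent}
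Let $d\ge1$. The Laurent polynomials $\psi$ satisfying
\begin{align*}
\psi(\omega)=\psi(\omega+1)+(\omega+1)^{-d}\psi(\omega/(\omega+1))
\end{align*}
are spanned by $1-\omega^{-d}$ if $d\ne2$, and by $1-\omega^{-2}$ and $\omega^{-1}$ if $d=2$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:invariants}]
Define an automorphism $M(\omega)$ of $\cO$ by $(M(\omega)p)(x)=p(\Phi(\omega)\cdot x)$. It preserves the finite-dimensional spaces $\cO^{N}_{\le n}$, because $\Phi(\omega)$ normalizes $N$. For $p\in\cO^{N}$ and non-real $\omega$ we have
\begin{align*}
p(\Phi(\omega)\cdot x)=p(\iota(\omega)\Phi(-1/\omega)^{-1}\cdot x)=p(\iota(i)\Phi(-1/\omega)^{-1}\cdot x).
\end{align*}
The left side is moderate in $\omega$, and the right side is moderate in $-1/\omega$. Together they define a holomorphic function on $\C^{\times}$ of polynomial growth at $0$ and $\infty$. So the entries of $M(\omega)$ on $\cO^{N}_{\le n}$ are Laurent polynomials.

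We next determine $M(\omega)$ on $\cO^{N}$. It acts as $\omega^{-k}$ on the $k$-th graded piece. Hence the eigenspaces of $M(2)$ split the filtration. Let $H$ be the operator which acts as $k$ on the $2^{-k}$-eigenspace. Write $M(\omega)=\omega^{-H}\sum_{d\ge0}Y_{d}(\omega)$, where $Y_{d}$ lowers the degree by $d$. Then $Y_{0}=1$, and $Y_{d}(2)=0$ for $d\ge1$. By \eqref{eq:three-term} we have $M(\omega)=M(\omega/(\omega+1))M(\omega+1)$, that is,
\begin{align}\label{eq:Y}
Y_{d}(\omega)=\sum_{a+b=d}(\omega+1)^{-a}\,Y_{a}\Bigl(\frac{\omega}{\omega+1}\Bigr)Y_{b}(\omega+1).
\end{align}
Lemma \ref{lem:Laurent} gives $Y_{1}=0$ and $Y_{2}=\psi_{0}(\omega)\delta$, where $\delta$ is a constant operator and $\psi_{0}=\omega^{-1}-\frac{2}{3}(1-\omega^{-2})$. For $d\ge3$ it shows that $Y_{d}$ is determined by \eqref{eq:Y}, the condition $Y_{d}(2)=0$, and the $Y_{a}$ with $a<d$. The components of $\exp(\psi_{0}\delta)$ satisfy the same conditions, so $M(\omega)=\omega^{-H}\exp(\psi_{0}(\omega)\delta)$. Set $H'=e^{2\delta/3}He^{-2\delta/3}$. It also splits the filtration, and $\delta$ lowers its eigenvalues by $2$. From $\delta\,\omega^{-H}=\omega^{-2}\omega^{-H}\delta$ we obtain
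\begin{align*}
M(\omega)=\omega^{-H'}\exp(\delta/\omega).
\end{align*}

Now let $p\in\cO^{N}$ satisfy $H'p=kp$. Set $\varepsilon=-2\pi iE_{2}/12$ and $p^{*}=\sum_{a\ge0}\varepsilon^{a}\,\delta^{a}p/a!$. By \eqref{eq:E-action} we have $M(\omega)\varepsilon=\omega^{-2}(\varepsilon-\omega)$. Hence
\begin{align*}
M(\omega)p^{*}=\omega^{-k}\sum_{a,b\ge0}\frac{(\varepsilon-\omega)^{a}\omega^{b}}{a!\,b!}\,\delta^{a+b}p=\omega^{-k}p^{*}.
\end{align*}
By Theorem \ref{thm:modular}, the function $\varphi(\tau)=p^{*}(\Pi(-\tau))$ satisfies $\varphi(-1/\tau)=\tau^{k}\varphi(\tau)$. It is a power series in $\e(\tau)$, so it is a modular form of weight $k$. By induction on $k$, we conclude that $p$ is a homogeneous polynomial of degree $k$ in $E_{2},E_{4},E_{6}$. These are algebraically independent, and the proof is complete.
\end{proof}

\subsection{Proof of the main theorems}

Take the coordinates of Lemma \ref{lem:coordinates} for $N$. Since $X$ is a union of $N$-orbits, it is defined by conditions on the $t'_{j}$ alone. An invariant function $p(t,t')$ on $X$ agrees there with $p(0,t')$. By Proposition \ref{prop:invariants}, the algebra $\cO$ is therefore freely generated by $E_{2},E_{4},E_{6}$ and the $t_{i}$. On an orbit the $E_{k}$ are constant and the $t_{i}$ take all values. So for $x\in X$,
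\begin{align}\label{eq:orbit}
\{p\in\cO\mid p=0\text{ on }N\cdot x\}=\sum_{k=2,4,6}(E_{k}-E_{k}(x))\,\cO.
\end{align}

The associated graded ring of $\cO$ is a polynomial ring with finite-dimensional homogeneous pieces, and it is spanned by the classes of admissible words. Choose admissible words $v_{1},v_{2},\ldots$ whose classes complete those of $E_{2},E_{4},E_{6}$ to a minimal system of generators. All minimal homogeneous systems of generators have the same degrees, so comparing Hilbert series shows that ours is algebraically independent. Thus $\cO$ is freely generated by the $E_{k}$ and the $p_{v_{i}}$, with $\deg p_{v_{i}}=|v_{i}|$. The corresponding $q$-series have rational coefficients. Hence their monomials of degree $\le n$ form a basis of the $\Q$-span of the $[v]_{q}$ with $|v|\le n$.

By Corollary \ref{cor:transfer} and \eqref{eq:pw}, this $\Q$-span is isomorphic to the part of degree $n$ of $\Ho/\fR_{q}$. So $\Ho/\fR_{q}$ is the polynomial ring in $\hbar,P_{2},P_{4},P_{6}$ and the $v_{i}$. After a triangular change of variables, it is the polynomial ring
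\begin{align}\label{eq:polynomial}
\Ho/\fR_{q}=\Q[\hbar,\ P_{2}-12\hbar,\ \rho_{4},\ \rho_{6},\ v_{1},v_{2},\ldots].
\end{align}

\begin{proof}[Proof of Theorem \ref{thm:indep}]
Assertion (i) follows from \eqref{eq:polynomial}, \eqref{eq:Euler} and Corollary \ref{cor:transfer}.

For (ii), let $P(\omega,x)$ be a polynomial in the $p_{v_{i}}(x)$ over $\mathcal{M}(D)$ with $P(\omega,\bZ(\omega))=0$. Apply Proposition \ref{prop:Galois} to $P(\omega,\gamma\cdot1)$. For each $\omega\in D\cap\C'$ which is not a pole of a coefficient, we find that $P(\omega,\cdot\,)$ vanishes on $N\cdot\bZ(\omega)$. The ideal \eqref{eq:orbit} contains no non-zero polynomial in the $p_{v_{i}}$ alone. Hence all coefficients of $P$ vanish.

For (iii), let $U\subset\cO$ be spanned by $1,\chi_{3},\chi_{5},\ldots,\chi_{2m+1}$. These are linearly independent, since for a prime $l$ the coefficient of $q^{l}$ in $\chi_{k}(\Pi)$ is $1+l^{k-1}$. The eigenvalues of $M(2)$ on $U/\C$ are odd powers of $1/2$ by Lemma \ref{lem:depth-one}, while those on $\cO^{N}$ are even powers. Hence $U\cap\cO^{N}=\C$.

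By Lemma \ref{lem:depth-one}, the group $N$ acts on the vector $(\chi_{3},\ldots,\chi_{2m+1})$ by translations. Since $U\cap\cO^{N}=\C$, these translations form a group which spans $\C^{m}$ and is therefore Zariski dense in it. Proposition \ref{prop:Galois} now shows that the functions $\chi_{k}(\bZ(\omega))$ with odd $k\ge3$ are algebraically independent over $\mathcal{M}(D)$.

For even $j$, the $q$-series $\chi_{j}(\Pi)$ is a polynomial in $E_{2},E_{4},E_{6}$, so $\chi_{j}(\bZ(\omega))\in\C(\omega)$. By \eqref{eq:binomial}, the function $(k-1)!\,(2\pi i\omega)^{-k}\zeta_{\omega}(k)$ is $\chi_{k}(\bZ(\omega))$ plus a combination of the $\chi_{j}(\bZ(\omega))$ with $2\le j<k$. This proves (iii). It also shows that there are infinitely many $v_{i}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Corollary \ref{cor:transfer}, $Z_{\omega}$ induces a homomorphism on the ring \eqref{eq:polynomial}. It sends $\rho_{4}$ and $\rho_{6}$ to $0$, and the other variables to the functions $2\pi i\omega$, $(2\pi i)^{2}$ and $Z_{\omega}(v_{i})$. These are algebraically independent over $\Q$ by Theorem \ref{thm:indep} (ii) and the transcendence of $\pi$. Hence $\fR_{\omega}/\fR_{q}$ is generated by the two variables $\rho_{4}$ and $\rho_{6}$, and both are needed.

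For each of the countably many $w\notin\fR_{\omega}$, the zeros of $Z_{\omega}(w)$ in $\C'$ form a discrete set. This gives the last assertion.
\end{proof}

\section{Dependence on the parameter}\label{sec:further}

\subsection{Domain of holomorphy}

\begin{thm}\label{thm:domain}
Let $w\in\Ho$. If $Z_{\omega}(w)$ extends holomorphically to a domain in $\C$ strictly containing $\C'$, then it belongs to $\Q[\pi^{2},2\pi i\omega]$.
\end{thm}

\begin{proof}
The domain contains a disc centered at a negative number. Let $\psi$ be the extension, and write $Z_{\omega}(w)=p(\Phi(\omega))$ with a regular function $p$. Proposition \ref{prop:Carlson} (ii), applied to $\psi(\omega)-p(x\,\Phi(-1/\omega)^{-1})$, gives $\psi(\omega)=p(\iota(i)\Phi(-1/\omega)^{-1})$ on the whole disc. The equality persists on both half-planes, and its right side is holomorphic off $[0,\infty)$. So $\psi$ is holomorphic on the annulus $\C^{\times}$. Now use Theorem \ref{thm:indep} (i) and (ii).
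\end{proof}

\subsection{Functional equations}

Let $\nu$ be the involutive automorphism of $\cF$ defined by $\nu(A(z))=A(z)^{-1}$.

\begin{prop}[Inversion]\label{prop:inversion}
For $\omega\in\C'$ and $\gamma=\Phi(\omega)$, we have
\begin{align*}
\bZ(1/\omega)=\nu\phi_{\gamma}^{-1}\bigl(L_{\gamma}|_{u=0}\,A_{0}^{1-1/\omega}\bigr).
\end{align*}
In particular, each $Z_{1/\omega}(w)$ is a regular function of $\Phi(\omega)$.
\end{prop}

\begin{proof}
Set $G(y)=\nu\phi_{\gamma}^{-1}\bigl(F(y+\beta-\beta^{-1})^{-1}A_{0}^{y/\beta+1-1/\omega}\bigr)$. The coefficients of $G-1$ are tame on $-\re\beta<\re y<\re\beta^{-1}$. From \eqref{eq:second} and $\phi_{\gamma}\nu(A_{0})=A_{0}^{-1/\omega}$ we get $G(y+\beta^{-1})A_{0}=A(\e(y/\beta))G(y)$. By Lemma \ref{lem:unique}, $G$ is the series $\widehat{F}$ for the parameter $1/\omega$. Set $y=0$ and use Proposition \ref{prop:second-equation}.
\end{proof}

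Let $\mathcal{S}_{n}$ be the set of the $2^{n}$ compositions of $n$ maps, each of which is $\omega\mapsto\omega+1$ or $\omega\mapsto\omega/(\omega+1)$. A matrix in $GL_{2}(\Z)$ with non-negative entries acts as $m$ or $1/m$ for some $m\in\bigcup_{n}\mathcal{S}_{n}$. The next theorem therefore describes all algebraic relations over $\C(\omega)$ among the corresponding transforms of $\omega$MZVs.

\begin{thm}[Functional equations of $\omega$MZVs]\label{thm:functional}
For each $n\ge0$, the functions $Z_{m(\omega)}(v_{i})$ with $m\in\mathcal{S}_{n}$ and $i\ge1$ are algebraically independent over $\C(\omega)$. For $w\in\Ho$ and $m\in\mathcal{S}_{n'}$ with $n'\le n$, Theorem \ref{thm:indep} (i), Corollary \ref{cor:three-term} and Proposition \ref{prop:inversion} express $Z_{m(\omega)}(w)$ and $Z_{1/m(\omega)}(w)$ as polynomials in them over $\C(\omega)$.
\end{thm}

\begin{proof}
By \eqref{eq:three-term}, $\Phi(m(\omega))$ is a product of elements $\Phi(m'(\omega))$ with $m'\in\mathcal{S}_{n}$. This gives the second assertion.

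The function $\Phi(m(\omega))$ is holomorphic off the interval $m^{-1}([-\infty,0])$. By induction on $n$, the intervals for $m\in\mathcal{S}_{n}$ cover $[-\infty,0]$ and have disjoint interiors. Number the maps $m_{1},m_{2},\ldots$ so that their intervals run from left to right. The right endpoint of the $j$-th interval is $m_{j}^{-1}(0)$, and the functions attached to $m_{1},\ldots,m_{j-1}$ are holomorphic near it. In the variable $m_{j}(\omega)$, the field they generate over $\C(\omega)$ thus consists of meromorphic functions on a disc around $0$. By Theorem \ref{thm:indep} (ii), the functions attached to $m_{j}$ are algebraically independent over this field. The first assertion follows by induction on $j$.
\end{proof}

\subsection{Rational parameters}

\begin{thm}\label{thm:rational}
Let $\omega=a/c$ with coprime positive integers $a$ and $c$. The numbers $Z_{\omega}(w)$ with $w\in\Ho$ span the field $\Lambda=\Q(\pi i,\e(1/ac))$ over $\Q(\pi i)$.
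\end{thm}

\begin{proof}
We regard $F_{w}$ as a function of $t=y/\beta$, holomorphic for $-1/\omega<\re t<1$, and set $\eta=\e(t/c)$. Let $\mathcal{E}$ be the ring of polynomials in $t$ whose coefficients are rational functions of $\eta$ over $\Lambda$ with poles on the sphere only at $ac$-th roots of unity. At each point of $a^{-1}\Z$, the Laurent coefficients of an element of $\mathcal{E}$ lie in $\Lambda$. The shift $\theta:t\mapsto t+1$ preserves $\mathcal{E}$. Since $\theta^{c}$ fixes $\eta$, the operator $\theta^{c}-1$ is surjective on $\mathcal{E}$, and hence so is $\theta-1$.

We show by induction on the length that $F_{w}\in\mathcal{E}$. Given this for $w$, choose $G\in\mathcal{E}$ with $(\theta-1)G=f(\eta^{a})^{k}F_{w}$. Then $J=F_{g_{k}w}-G$ has period $1$ and polynomial growth. So it is a rational function of $\eta^{c}$, finite at $0$ and $\infty$. In the strip its polar parts are those of $-G$. They lie at points of $a^{-1}\Z$ and have coefficients in $\Lambda$. Since $F_{g_{k}w}$ is tame, we also have $J|_{\eta=0}=-G|_{\eta=0}\in\Lambda$. Hence $J\in\mathcal{E}$, and $F_{g_{k}w}\in\mathcal{E}$. In particular $[w]_{\omega}=F_{w}(0)\in\Lambda$.

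The span $\Lambda'$ of the $\omega$MZVs is thus a ring between $\Q(\pi i)$ and $\Lambda$, so it is a field. Let $\sigma\in\mathrm{Gal}(\Lambda/\Lambda')$ act on $\mathcal{E}$ through the coefficients. This action commutes with the Laurent expansion at $t=0$. The Taylor coefficients of $F_{g_{1}}$ lie in $\Lambda'$ by Proposition \ref{prop:second-equation}, so $\sigma$ fixes $F_{g_{1}}$. Hence it fixes the polynomials $C_{j}(t)$ in the expansion $F_{g_{1}}=\sum_{j}C_{j}(t)\eta^{j}$. By \eqref{eq:difference}, \eqref{eq:second} and Lemma \ref{lem:depth-one},
\begin{align*}
F_{g_{1}}(t+1)-F_{g_{1}}(t)=f(\eta^{a}),\qquad F_{g_{1}}(t)-F_{g_{1}}(t-1/\omega)=\omega^{-1}f(\eta^{c}).
\end{align*}
Therefore $C_{a}=1/(\e(a/c)-1)$ if $c>1$, and $C_{c}=\omega^{-1}/(1-\e(-c/a))$ if $a>1$. So $\sigma$ fixes $\e(a/c)$ and $\e(c/a)$, which generate $\Q(\e(1/ac))$. Thus $\sigma=1$ and $\Lambda'=\Lambda$.
\end{proof}

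\appendix

\section{Proof of Proposition \ref{prop:moderate}}\label{app:A}

There is an absolute constant $c>0$ such that
\begin{align*}
|\e(x)-1|\ge c\min(1,\operatorname{dist}(x,\Z))\max(1,|\e(x)|)\qquad(x\in\C).
\end{align*}
Let $\alpha=\beta^{\pm1}$, so that $\kappa\le\re\alpha\le|\alpha|\le\kappa^{-1}$. Suppose that $-\kappa/2\le\re s\le-\epsilon$, and set $v=\im s$. For every $n\in\Z$ we have $|\re(s-n/\alpha)|\ge\epsilon$, so $\operatorname{dist}(\alpha s,\Z)\ge\kappa\epsilon$. We also have $|\im(\alpha s)-v\re\alpha|\le1/2$. With $v^{\pm}=\max(\pm v,0)$ and an absolute constant $C$, it follows that
\begin{align*}
\Bigl|\frac{1}{\e(\alpha s)-1}\Bigr|\le\frac{C}{\kappa\epsilon}e^{-2\pi\kappa v^{-}},\qquad|f(\e(\alpha s))|\le\frac{C}{\kappa\epsilon}e^{-2\pi\kappa v^{+}}.
\end{align*}

Now let $-\kappa/2r\le\re s_{a}\le-\epsilon$ and $v_{a}=\im s_{a}$ for $1\le a\le r$. We have
\begin{align*}
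\sum_{a}v_{a}^{-}+\Bigl(\sum_{a}v_{a}\Bigr)^{+}=\max\Bigl(\sum_{a}v_{a}^{-},\sum_{a}v_{a}^{+}\Bigr)\ge\frac12\sum_{a}|v_{a}|.
\end{align*}
Since $k_{r}\ge1$, the integrand of \eqref{eq:integral} is bounded by
\begin{align*}
\kappa^{-r}\Bigl(\frac{C}{\kappa\epsilon}\Bigr)^{r+k_{1}+\cdots+k_{r}}\exp\Bigl(-\pi\kappa\sum_{a}|v_{a}|\Bigr).
\end{align*}
This gives absolute convergence, and allows us to move the contours one at a time. For a fixed small $\epsilon$ the bound is locally uniform in $\omega$, so the integral is holomorphic. Taking $\epsilon=\kappa/2r$, we get $[w]_{\omega}=O(\kappa^{-M})$ for some $M$. Finally, $2\kappa^{2}\ge\min(|\omega|,|\omega|^{-1})$ when $\re\omega\ge0$. \qed

\section{Proofs of Lemma \ref{lem:coordinates} and Lemma \ref{lem:Laurent}}\label{app:B}

\begin{proof}[Proof of Lemma \ref{lem:coordinates}]
Let $n=\langle h\rangle$ with $h\in1+\cF_{d}$. Since $\partial$ lowers the weight by at most one, $R_{n}\equiv1$ modulo $\cK_{d}$. Lemma \ref{lem:Birkhoff} gives $B_{n}\equiv A(e^{u})$ modulo $\cK_{d}$. Hence $\phi_{n}-1$ raises the weight by at least $d$, and so does the operator $n-1:x\mapsto n\cdot x-x$.

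For $t\in\C$ set $n^{t}=\sum_{m\ge0}\binom{t}{m}(n-1)^{m}$. The entries of this operator are polynomials in $t$. It is the action of the element $\langle n^{t}(1)\rangle$, and this element lies in $N$ if $n$ does. Indeed, both statements are polynomial identities in $t$ which hold for positive integers $t$. It follows that the classes of $h-1$, for $\langle h\rangle\in N$ with $h\in1+\cF_{d}$, form a linear subspace $V_{d}$ of $\cF_{d}/\cF_{d+1}$.

Choose $n_{i}=\langle h_{i}\rangle\in N$ with $h_{i}\in1+\cF_{d_{i}}$ and $d_{1}\le d_{2}\le\cdots$, such that the classes $\bar{h}_{i}$ of $h_{i}-1$ with $d_{i}=d$ form a basis of $V_{d}$. Choose homogeneous $c_{j}\in\cF$, of weights $d'_{j}\ge1$, which complete these to bases of the spaces $\cF_{d}/\cF_{d+1}$. Each coefficient of a product $n_{1}^{t_{1}}n_{2}^{t_{2}}\cdots$ involves only finitely many factors, so the product lies in $N$. Conversely, correcting an element of $N$ one weight at a time shows that it has this form. Consider
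\begin{align*}
x(t,t')=(n_{1}^{t_{1}}n_{2}^{t_{2}}\cdots)\cdot\Bigl(1+\sum_{j}t'_{j}c_{j}\Bigr),\qquad\deg t_{i}=d_{i},\quad\deg t'_{j}=d'_{j}.
\end{align*}
Its component of weight $k$ is a polynomial of degree $\le k$ in $(t,t')$. It equals $\sum_{d_{i}=k}t_{i}\bar{h}_{i}+\sum_{d'_{j}=k}t'_{j}c_{j}$ plus a polynomial in the variables of degree $<k$. By induction on $k$, the map $(t,t')\mapsto x(t,t')$ is a bijection onto $\cG$, and the variables of degree $k$ belong to $\cP_{\le k}$. So they freely generate $\cP$. For fixed $t'$, the points $x(t,t')$ form one $N$-orbit.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Laurent}]
Substitution shows that the listed functions are solutions. For any solution $\psi$ we have $\psi(\omega)-\psi(\omega+1)=O(\omega^{-d})$ at infinity. So $\psi$ contains no positive power of $\omega$, and no power $\omega^{-j}$ with $1\le j<d-1$. After subtracting a multiple of $1-\omega^{-d}$, we may assume that it has no constant term.

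Suppose that $\psi$ has a pole of order $m\ge2$ at $0$, with leading coefficient $c$. The coefficient of $\omega^{1-m}$ in $\psi(\omega)-(\omega+1)^{-d}\psi(\omega/(\omega+1))$ is $(d-m)c$. This difference equals $\psi(\omega+1)$, which is holomorphic at $0$. Hence $m=d$.

Thus $\psi=a\omega^{1-d}+b\omega^{-d}$, with $a=0$ if $d=1$. The equation becomes
\begin{align*}
a\,\omega^{2-d}(\omega+1)^{d-1}=a(\omega+1)+b.
\end{align*}
It forces $a=0$ unless $d=2$, and $b=0$ in all cases.
\end{proof}

\end{document}
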